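\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\Tv{\mathrm{Tv}}
\newcommand\NN{\mathcal N}
\newcommand\GG{\mathcal G}
\newcommand\KK{\mathcal K}
\newcommand\MM{\mathcal M}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\nega}{neg}

\begin{document}
\title{Sierksma's conjecture away from the clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sierksma conjectured that any $(d+1)(r-1)+1$ points in $\R^d$ admit at least $((r-1)!)^d$ Tverberg partitions into $r$ parts. For every $d\geq2$ and every sufficiently large $r$, prime power or not, we prove this inequality for all point sets which have a point of half-space depth at least $r+r^{1-\gamma}$, where $\gamma=\gamma(d)>0$. The centrepoint theorem always provides depth $r$. Depth $(1+\varepsilon)r$ forces exponentially more partitions than conjectured. Both statements follow from a stability theorem. It shows in particular that every minimiser consists, up to $o(r)$ points, of $d+1$ clouds of equal size surrounding a point, as in Sierksma's example.
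\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Tverberg's theorem of 1966 \cite{Tv} guarantees one partition of a point set into parts with intersecting convex hulls. How many such partitions there must be is among the best known questions about the theorem; see the survey \cite[Sec.\,4.1]{BS}. We use the language of affine maps, following Blagojevi\'c and Blagojevi\'c \cite{BB}.

\begin{theorem}[Tverberg]
Let $r\geq2$, $d\geq1$ and $N:=(d+1)(r-1)$. For every affine map $a\colon\Delta_N\to\R^d$, some $r$ pairwise disjoint faces of the simplex $\Delta_N$ have images with a common point.
\end{theorem}

Let $\Tv(a)$ be the number of unordered collections of faces with this property. In 1979 Sierksma \cite{Si} placed a cloud of $r-1$ points near each vertex of a $d$-simplex, and one further point in its interior. This configuration has $((r-1)!)^d$ Tverberg partitions, and he proposed that no configuration has fewer.

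\begin{conjecture}[Sierksma]\label{conj}
Every affine map $a\colon\Delta_N\to\R^d$ satisfies $\Tv(a)\geq((r-1)!)^d$.
\end{conjecture}

Earlier work includes the following.
\begin{itemize}
\item[--] Vu\v ci\'c and \v Zivaljevi\'c \cite{VZ} for primes $r$, and Hell \cite{He1} for prime powers, proved roughly the square root of the conjectured bound. A bound of this strength for all $r$ was obtained in \cite{BB}.
\item[--] The recent preprint \cite{Asy} announces asymptotically sharp bounds. We have seen only excerpts of it, and nothing below depends on it.
\item[--] The inequality itself is easy for $d=1$ and for $r=2$. It was proved for $(d,r)=(2,3)$ by Hell \cite{He2}, see also Sober\'on \cite{So}, and announced for $(d,r)=(3,3)$ by Na \cite{Na}.
\end{itemize}

We prove the conjectured inequality itself, in every dimension and for all large $r$, for every configuration which does not resemble Sierksma's. By the centrepoint theorem there is always a point $z$ such that every closed half-space containing $z$ contains the images of at least $r$ vertices. Our central result needs only slightly more.

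\begin{theorem}\label{th:main}
For every $d\geq2$ there is a constant $C$ with the following property. Let $0<\varepsilon\leq\frac12$, let $r\geq\varepsilon^{-C}$, and let $a\colon\Delta_N\to\R^d$ be an affine map. Suppose that for some $z\in\R^d$ every open half-space with $z$ on its boundary contains the images of at least $(1+\varepsilon)r$ vertices. Then
\[
\Tv(a)\ \geq\ \exp(\varepsilon^Cr)\,((r-1)!)^d .
\]
\end{theorem}

The same argument determines the shape of all configurations with few Tverberg partitions.

\begin{theorem}[Stability]\label{th:stab}
For every $d\geq2$ there is a constant $C$ with the following property. Let $0<\varepsilon\leq\frac12$, let $r\geq\varepsilon^{-C}$, and let $a\colon\Delta_N\to\R^d$ be an affine map with $\Tv(a)<\exp(\varepsilon^Cr)\,((r-1)!)^d$. Then there are pairwise disjoint sets of vertices $X_1,\dots,X_{d+1}$, each of size at least $(1-\varepsilon)r$, and a point which lies in $\conv\{a(v_1),\dots,a(v_{d+1})\}$ for all $v_1\in X_1,\dots,v_{d+1}\in X_{d+1}$.
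\end{theorem}

The dependence on $\varepsilon$ is polynomial, so $\varepsilon$ may tend to zero with $r$.

\begin{corollary}\label{cor:poly}
For every $d\geq2$ there is $\gamma>0$ such that the following holds for all sufficiently large $r$.
\begin{enumerate}
\item Conjecture~\ref{conj} holds for $a$ if, for some point $z$, every open half-space with $z$ on its boundary contains the images of at least $r+r^{1-\gamma}$ vertices.
\item Every map with $\Tv(a)\leq((r-1)!)^d$, and in particular every minimiser of $\Tv$, has sets $X_1,\dots,X_{d+1}$ as in Theorem~\ref{th:stab} of size at least $r-r^{1-\gamma}$.
\end{enumerate}
\end{corollary}

These results do not settle Conjecture~\ref{conj}. They leave open the configurations described in part (2), and they say nothing when $r$ is small in terms of $d$.

The proof uses no group actions, which is why the arithmetic of $r$ plays no role. Section~\ref{sec:simplices} collects facts about the simplices which contain a point. In Section~\ref{sec:selection} a Morse-theoretic argument finds a point at which these simplices carry a fractional perfect matching of larger entropy than in Sierksma's example. Section~\ref{sec:count} turns this entropy into Tverberg partitions. The main difficulty there is that $N+1$ points leave none to spare, so the common point has to be moved to a place where an exact integrality condition holds. Section~\ref{sec:proofs} completes the proofs.

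\section{Simplices containing a point}\label{sec:simplices}

Fix $d\geq2$, and put $D:=d+1$ and $n:=N+1=Dr-d$. Implied constants depend only on $d$, and $n$ is large. Until Section~\ref{sec:proofs}, $X\subset\R^d$ is a \emph{generic} set of $n$ points, meaning that their coordinates are algebraically independent over $\mathbb Q$. We write $\Tv(X)$ for its number of Tverberg partitions into $r$ parts, and $\Delta$ for the simplex of probability vectors on $X$.

\subsection{Generic sets}
We use the usual dimension count.
\begin{itemize}
\item[(G)] Let $\sigma_1,\dots,\sigma_k\subseteq X$ be pairwise disjoint. Consider the tuples $(x,\lambda_1,\dots,\lambda_k)$ in which $\lambda_i\in\Delta$ has support $\sigma_i$ and barycentre $x$. They form a set which is empty or has dimension $d+\sum_i(|\sigma_i|-D)$.
\end{itemize}
Indeed, the equations define a submersion when the points are treated as variables. By Sard's theorem the exceptional configurations form a null semialgebraic set, and it is defined over $\mathbb Q$.

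By (G), at most $d$ disjoint sets of size at most $d$ have a given point $x$ in their convex hulls. Hence there is a set $B(x)$ of at most $d^2$ points which meets every $\sigma\subseteq X$ with $|\sigma|\leq d$ and $x\in\conv\sigma$.

A \emph{simplex} is a $D$-element subset of $X$, identified with its convex hull. Let $H(x)$ be the set of simplices containing $x$, and $H^\circ(x)$ the set of those containing $x$ in the interior. Then $|H(x)\setminus H^\circ(x)|=O(n^d)$, and $H^\circ(x)\subseteq H^\circ(x')\subseteq H(x')\subseteq H(x)$ for all $x'$ near $x$. Both sets depend only on the \emph{position} of $x$, that is, on its face in the arrangement of hyperplanes spanned by $X$. There are $n^{O(1)}$ positions.

If $\tau\in H(x)$ and $w\notin\tau$, then $\tau-v+w\in H(x)$ for some $v\in\tau$: increase the coefficient of $w$ until another coefficient vanishes. We say that $w$ \emph{pushes out} $v$. The point $v$ is unique if $x$ lies in no convex hull of $d$ points of $\tau+w$.

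\subsection{Boxes}
A \emph{box} is a tuple $(S_1,\dots,S_D)$ of disjoint subsets of $X$. It \emph{surrounds} $x$ if all its transversals belong to $H^\circ(x)$.

\begin{lemma}\label{lem:hull}
If $(S_1,\dots,S_D)$ surrounds $x$ and $v_l\in\conv S_l$ for all $l$, then $x$ is interior to $\conv\{v_1,\dots,v_D\}$.
\end{lemma}
\begin{proof}
The point $x$ is interior if and only if the $D$ numbers $(-1)^l\det(v_j-x)_{j\neq l}$ have a common non-zero sign. Changing $v_l$ does not change the $l$-th number, so this sign is the same for all transversals. The determinants are affine in each $v_j$, and the claim follows.
\end{proof}

The next lemma is a standard consequence of Matou\v sek's partition theorem; compare \cite{FGLNP}.

\begin{lemma}\label{lem:part}
For $1\leq L\leq\sqrt n$ the set $X$ splits into blocks of sizes between $n/L$ and $4n/L$ with the following properties.
\begin{enumerate}
\item Every hyperplane meets the convex hulls of $O(L^{1-1/d})$ blocks.
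\item For every $x$, all but $O(L^{-1/d}n^D)$ simplices are transversals of a box of blocks which either surrounds $x$ or has no transversal in $H(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The partition theorem \cite{Ma} gives blocks of these sizes, enclosed in open simplices of which every hyperplane meets $O(L^{1-1/d})$. This proves (1).

Given $x$, choose inside each open simplex a polytope with $O(1)$ vertices which contains the block, so that $x$ and all these vertices are in general position. Suppose $\det(v_1-x,\dots,v_d-x)$ is not of constant non-zero sign on a product of $d$ blocks. Then it takes both signs on the vertices of their polytopes. Changing one vertex at a time, we find a hyperplane through $x$ and vertices of $d-1$ of the polytopes which meets the remaining one. So there are $O(L^{d-1/d})$ such $d$-tuples of blocks. Every box containing none of them is as required in (2).
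\end{proof}

The bijection in the following proof is the generalised ham-sandwich theorem of \cite{BHJ,SZ}.

\begin{lemma}\label{lem:core}
Let $(S_1,\dots,S_D)$ surround $x$, and let $1\leq k\leq\min_l|S_l|$. One can delete at most $dk$ points from each $S_l$ so that the remaining box surrounds every point $x'$ which is missed by fewer than $k^D$ transversals of the original box.
\end{lemma}
\begin{proof}
Fix $l$. For a transversal of $(S_j)_{j\neq l}$ let $h$ be the affine function which vanishes on it and has $h(x)=1$. Record the numbers $|S_j\cap\{h\geq0\}|\in\{1,\dots,|S_j|\}$ for $j\neq l$. If $h$ and $h'$ have the same record, then $h-h'$ is neither positive throughout $S_j$ nor negative throughout $S_j$. So it vanishes at a point of each $\conv S_j$, $j\ne l$, and at $x$. By Lemma~\ref{lem:hull} we get $h=h'$. Thus the record map is injective, and hence bijective.

Let $h_l$ have the record $(k,\dots,k)$. It is positive on $S_l$, so at least $k^D$ transversals lie in $\{h_l\geq0\}$, and therefore $h_l(x')\geq0$. Keep those points of $S_j$ at which $h_l<0$ for all $l\neq j$. The convex set $\bigcap_l\{h_l\geq0\}$ contains $x$ and $x'$, and it misses the boundary of every remaining transversal.
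\end{proof}

Put $C_0:=(d+2)D+1$. Colour $X$ with at most $D+2$ colours, and let $\GG$ be a family of simplices in which membership depends only on the colours of the vertices. Define
\[
\NN^\GG_\theta(x):=\{x'\in\R^d:\ |(\GG\cap H(x))\setminus H(x')|\leq\theta^{C_0}n^D\}.
\]
We omit $\GG$ when it consists of all simplices.

\begin{lemma}\label{lem:safe}
Let $n^{-1/(4C_0)}\leq\theta\leq\frac12$. All but $O(\theta n^D)$ members of $\GG\cap H(x)$ contain the whole set $\NN^\GG_\theta(x)$ in their interior.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:part} with $L=\theta^{-d}$, split the blocks by colour, and discard the pieces with fewer than $\theta n/L$ points. All but $O(\theta n^D)$ members of $\GG\cap H(x)$ are transversals of a box of remaining pieces which surrounds $x$. All transversals of such a box lie in $\GG$. Apply Lemma~\ref{lem:core} to each of these boxes with $k=\lceil\theta^2n/L\rceil$. This removes a fraction $O(\theta)$ of its transversals, and $k^D>\theta^{C_0}n^D$.
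\end{proof}

\section{A selection lemma with stability}\label{sec:selection}

\subsection{Regular measures}

\begin{definition}
The set $X$ is \emph{$\varepsilon$-clustered} if there are affine functions $f_1,\dots,f_D$ with $\sum_if_i=0$ such that each cone $\Gamma_l:=\{f_i<0\text{ for all }i\neq l\}$ contains at least $(1-\varepsilon)r$ points of $X$.

A probability measure $\nu$ on $H(x)$ is \emph{regular} if
\begin{itemize}
\item[--] it vanishes on $O(n^d)$ members of $H(x)$ and gives weight $\Theta(n^{-D})$ to each of the others, and
\item[--] its marginals $p_v:=\nu\{\tau:v\in\tau\}$ satisfy $\sum_{v\in X}|p_v-D/n|=O(1/n)$.
\end{itemize}
Its entropy is $\Ent(\nu):=-\sum_\tau\nu(\tau)\log\nu(\tau)$.
\end{definition}

The uniform measure on the transversals of $D$ clouds of size $r$ has entropy $D\log r$. This section shows that a set which is not clustered does better.

\begin{theorem}\label{th:select}
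There is a constant $C$ such that, if $0<\varepsilon\leq\frac12$, $r\geq\varepsilon^{-C}$ and $X$ is not $\varepsilon$-clustered, then for some point $x_0$ there is a regular measure $\nu$ on $H(x_0)$ with $\Ent(\nu)\geq D\log r+\varepsilon^C$.
\end{theorem}

This is a statement of the type of the first selection lemma \cite{BF,Ba}, and the threshold matches the construction of Bukh, Matou\v sek and Nivasch \cite{BMN}. As in Gromov's proof of that lemma \cite{Gr}, we argue over a triangulation of the target. A Hessian estimate takes the place of his filling inequality.

\subsection{Critical points}
Assume that $X$ is not $\varepsilon$-clustered. Let $K$ be a large constant, and take the blocks $S$ of Lemma~\ref{lem:part} with $L=(K/\varepsilon)^d$. Call $t\in\Delta$ \emph{flat} if $\sum_S|t(S)-|S|/n|\leq\varepsilon/K$. A flat vector gives mass less than $\frac12$ to any $D$ points. Fix a smooth function $\psi\colon\R\to[0,1]$ which is $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$, and set
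\[
\varphi(t):=\psi\Big(K^2L\varepsilon^{-2}\sum_S\big(t(S)-|S|/n\big)^2\Big).
\]
Then $\varphi=1$ near every vector which is not flat. If $\varphi(t)\neq0$, then $t$ has $\ell^1$-distance at least $\varepsilon^{O(1)}$ from the uniform vector.

Let $\eta:=\varepsilon^{C_1}$ and $\xi:=\sqrt\eta$, with $C_1$ sufficiently large, and let $0<\zeta\leq\eta$. Writing $t^\sigma:=\prod_{v\in\sigma}t_v$, define
\[
Z_x(t):=\sum_{|\sigma|\leq D,\ x\in\conv\sigma}t^\sigma,
\qquad
g_x(t):=D^DZ_x(t)\exp\big(\eta(\varphi(t)-1)-\zeta\|t\|_2^2\big).
\]
Triangulate $\conv X$ so that every $\conv\sigma$ is a subcomplex. Then $g_x$ depends only on the open cell containing $x$, and it can only increase when we pass to a face of that cell.

\begin{lemma}\label{lem:index}
Let $x$ lie in an open $j$-dimensional cell. Let $t\in\Delta$ have support $F$, and suppose that $t$ is a critical point of $g_x$ on the face of $\Delta$ spanned by $F$, with $0<g_x(t)<e^{-\zeta}$. Then the Hessian of $\log g_x$ on this face has at least $j+1$ negative eigenvalues at $t$.
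\end{lemma}
\begin{proof}
Every $\sigma$ occurring in $Z_x$ has at least $j+1$ points. If $|F|=j+1$, then $Z_x=t^F$ and $\varphi=1$ on the face. The only critical point is then the barycentre, where $g_x\geq e^{-\zeta}$. So $|F|\geq j+2$.

\emph{Step 1: the trace.}
Choose $\sigma$ at random with probability $t^\sigma/Z_x(t)$. Put $p_v:=\mathbb P(v\in\sigma)$, and for $f\in\R^F$ put $f(\sigma):=\sum_{v\in\sigma}f_v$ and $\|f\|^2:=\sum_vp_vf_v^2$. The second derivative of $\log Z_x$ in the direction $(t_vf_v)_v$ is
\[
\Phi(f)=\Var f(\sigma)-\|f\|^2 .
\]
Consider the coordinates with $p_v>0$. Relative to $\|\cdot\|$, the form $\Phi$ has all eigenvalues at least $-1$, and its trace is $-\sum_vp_v=-\E|\sigma|\leq-(j+1)$. So it has at least $j+1$ negative eigenvalues. If there are more than $j+1$ such coordinates, it has at least $j+2$ non-positive eigenvalues. The form does not involve the other coordinates.

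In either case $\Phi\leq0$ on a subspace of $\R^F$ of dimension $j+2$. Tangency to the face is one linear condition, and $-\zeta\|t\|_2^2$ is strictly concave. This proves the lemma when $t$ is not flat.

\emph{Step 2: functions of small variance.}
Suppose now that $t$ is flat and that the conclusion fails. Criticality says that $p_v/t_v+\eta\,\partial_v\varphi-2\zeta t_v$ is constant on $F$, so $p_v=t_v(\E|\sigma|+O(\xi))$. The second derivative of $\eta\varphi$ is at most
\[
\Phi'(f):=\xi\sum_S\Big(\sum_{v\in S}t_vf_v\Big)^2,
\]
a non-negative form of trace $O(\xi)$. Since the conclusion fails, $\Phi+\Phi'$ has at most $j+1$ non-positive eigenvalues. Its $j+1$ smallest eigenvalues therefore have sum at most $-\E|\sigma|+O(\xi)$, and each is at least $-1$. It follows that $\E|\sigma|\leq j+1+O(\xi)$, and that
\begin{equation}\label{eq:var}
\Var f(\sigma)=O(\xi)\|f\|^2
\end{equation}
on a subspace $\mathcal E$ of dimension $j+1$.

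If $j<d$, then at most one set of $j+1$ points has the cell in its convex hull. This set has probability $1-O(\xi)$, and hence $t$-mass $1-O(\xi)$, which contradicts flatness. So $j=d$, and $x$ lies in no convex hull of $d$ points.

\emph{Step 3: a colouring.}
Choose $w$ with law $t$, independently of $\sigma$. Let $\pi_\sigma(w)$ be the point which $w$ pushes out of $\sigma$, with $\pi_\sigma(w):=w$ for $w\in\sigma$. Let $\sigma'$ be the resulting simplex. For distinct simplices a transition $\sigma\to\sigma'$ has probability $t^{\sigma\cup\sigma'}/Z_x(t)$, and so does its reverse. Hence $\sigma'$ has the same law as $\sigma$.

We have $f_w-f_{\pi_\sigma(w)}=f(\sigma')-f(\sigma)$. Apply \eqref{eq:var} to an orthonormal basis of $\mathcal E$ and average over $\sigma$. This gives a simplex $\sigma_0$ with $\|f-f\circ\pi_{\sigma_0}\|^2=O(\xi)\|f\|^2$ for all $f\in\mathcal E$. Let $V_1,\dots,V_D\subseteq F$ be the fibres of $\pi_{\sigma_0}$. Their indicator functions span a space of dimension $D=\dim\mathcal E$, so every unit vector in that span is within $O(\sqrt\xi)$ of $\mathcal E$. As $\Var f(\sigma)\leq D\|f\|^2$ for every $f$, we obtain
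\[
\Var|\sigma\cap V_l|=O(\xi)\,\E|\sigma\cap V_l| .
\]
An integer-valued variable with mean $\mu\in(0,1)$ has variance at least $\mu(1-\mu)$. So the means $\E|\sigma\cap V_l|$ are at least $1-O(\xi)$, and their sum is $D$. Thus $t(V_l)=1/D+O(\xi)$, and $\sigma$ is a transversal of $(V_1,\dots,V_D)$ with probability $1-O(\xi)$.

Now push independent points $w_1,\dots,w_D$ with law $t$ into $\sigma$, one after another. With probability $1-O(\xi)$ all the simplices obtained are transversals. If in addition $w_l\in V_l$ for all $l$, the last one is $\{w_1,\dots,w_D\}$. Hence a transversal drawn from the conditional laws of $t$ on the sets $V_l$ contains $x$ with probability $1-O(\xi)$.

\emph{Step 4: the cones.}
Draw $\lceil(K/\varepsilon)^2\rceil$ independent points from each conditional law. By Step~3 and the $\varepsilon$-net theorem \cite{HW}, with positive probability the samples form a box surrounding $x$, and the $l$-th sample meets every half-space of conditional measure at least $\varepsilon/K$.

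By Lemma~\ref{lem:hull}, $x$ is not in the convex hull of the samples with $l\neq i$. Choose an affine function $f_i$ which vanishes at $x$ and is negative on these samples. Write $x=\sum_l\lambda_lv_l$ for one transversal of the samples. The matrix $(\lambda_lf_i(v_l))_{i,l}$ has zero row sums and negative off-diagonal entries. By the Perron--Frobenius theorem it has a positive left null vector, so after rescaling $\sum_if_i=0$.

The net property gives $t(\Gamma_l)\geq1/D-O(\xi+\varepsilon/K)$. Flatness and Lemma~\ref{lem:part}(1) then give $|X\cap\Gamma_l|\geq n/D-O(\varepsilon n/K)\geq(1-\varepsilon)r$. So $X$ is $\varepsilon$-clustered, a contradiction.
\end{proof}

\subsection{The selection}

\begin{proposition}\label{prop:select}
Every continuous map $t\colon\conv X\to\Delta$ satisfies
\[
\sup_x\ D^DZ_x(t(x))\,e^{\eta(\varphi(t(x))-1)}\ \geq\ 1 .
\]
\end{proposition}
\begin{proof}
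Suppose not, and choose $\zeta$ so that $e^{-\zeta}$ exceeds the supremum. On the unit sphere of $\R^X$ consider the finitely many smooth functions $G_x(s):=g_x((s_v^2)_v)$. Choose common regular values $0<\beta_0<\beta_1<e^{-\zeta}$, with $\beta_1$ above the supremum and $\beta_0$ so small that $g_x\leq\beta_0$ implies $Z_x<(2n)^{-D}$.

Let $x$ lie in an open $j$-cell. By Lemma~\ref{lem:index}, at every critical point with value in $[\beta_0,\beta_1]$ the Hessian of $G_x$ has at least $j+1$ negative eigenvalues. This persists under a small perturbation to a Morse function. So the pair $(\{G_x\leq\beta_1\},\{G_x\leq\beta_0\})$ is $j$-connected \cite{Mi}.

The sublevel sets of a face are contained in those of the cell. Hence $x\mapsto(\sqrt{t_v(x)})_v$ maps each closed cell into its set $\{G\leq\beta_1\}$. By induction over the skeleta we deform this map, respecting these sets, until it maps each closed cell into its set $\{G\leq\beta_0\}$. Squaring the coordinates gives a continuous map $t'$ with $Z_x(t'(x))<(2n)^{-D}$ for all $x$.

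By Carath\'eodory's theorem, $x\notin\conv\{v:t'_v(x)>\frac1{2n}\}$. The barycentre of $X$ with weights proportional to $\max\{0,t'_v(x)-\frac1{2n}\}$ therefore defines a continuous self-map of $\conv X$ without a fixed point. This contradicts Brouwer's theorem.
\end{proof}

We apply this to the scaling which makes all marginals equal, that is, to the minimiser in Gurvits's capacity \cite{Gu}.

\begin{proof}[Proof of Theorem~\ref{th:select}]
For $\rho>0$ and $1\leq|\sigma|\leq D$ put $w_x(\sigma):=\rho+\max\{0,1-\operatorname{dist}(x,\conv\sigma)/\rho\}$, and let
\[
P_x(t):=\sum_\sigma w_x(\sigma)\,t^\sigma\Big(\sum_vt_v\Big)^{D-|\sigma|}.
\]
In the variables $\log t_v$, the function $\log P_x(t)-\frac Dn\sum_v\log t_v$ is strictly convex and proper modulo scaling. So it has a unique minimiser $t(x)\in\Delta$, which is continuous in $x$. Note that $P_x\geq Z_x$ on $\Delta$.

Apply Proposition~\ref{prop:select} and let $\rho\to0$ along a subsequence. We obtain a point $x_0$, a vector $t\in\Delta$, and a polynomial $P$ of the same form with weights $w(\sigma)\in[0,1]$, such that
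\begin{equation}\label{eq:P}
D^DP(t)\geq e^{\eta(1-\varphi(t))}\qquad\text{and}\qquad t_v\,\partial_vP(t)=\tfrac Dn P(t)\quad\text{for all }v .
\end{equation}
Moreover $w=1$ on $H^\circ(x_0)$, and $w(\sigma)=0$ unless $x_0\in\conv\sigma$. Since $\partial_vP=O(1)$ on $\Delta$, we have $t_v=\Omega(1/n)$.

Choose $\sigma$ with probability $w(\sigma)t^\sigma/P(t)$. The second part of \eqref{eq:P} reads
\[
\mathbb P(v\in\sigma)+t_v\,\E(D-|\sigma|)=D/n .
\]
So $\sigma$ meets $B:=B(x_0)$ with probability $O(1/n)$, and $\E(D-|\sigma|)=O(1/n)$. Let $\nu$ be the law of $\sigma$ conditioned on missing $B$. Its marginals are as required. On the members of $H(x_0)$ which miss $B$ it equals $t^\tau/P'$, where $P'=(1-O(1/n))P(t)=\Theta(1)$.

Let $v\notin B$. Every such $\tau$ has a facet $F\not\ni v$ with $F+v\in H(x_0)$, and $\sum_{\tau\supset F}t^\tau\leq t^F$. Hence $D/n\geq\mathbb P(v\in\sigma)\geq t_vP'/P(t)$, so $t_v=O(1/n)$. Thus $\nu$ is regular.

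Finally, let $J:=-\frac1n\sum_{v\in X}\log(nt_v)\geq0$. Then
\[
\Ent(\nu)=\log P'-\sum_vp_v\log t_v\ \geq\ D\log r+\eta(1-\varphi(t))+DJ-O(1/n).
\]
If $\varphi(t)=0$, the gain is at least $\eta$. Otherwise $J\geq\varepsilon^{O(1)}$ by Pinsker's inequality.
\end{proof}

\section{From regular measures to Tverberg partitions}\label{sec:count}

\begin{theorem}\label{th:count}
There is $\gamma_1=\gamma_1(d)>0$ such that every regular measure $\nu$ on a set $H(x_0)$ satisfies
\[
\log\Tv(X)\ \geq\ r\Ent(\nu)-r\log r-dr-O(r^{1-\gamma_1}).
\]
\end{theorem}

We fix $x_0$ and $\nu$ for the whole section.

\subsection{Labels and classes}
Since $|H(x_0)|=\Omega(n^D)$, Lemma~\ref{lem:part} with a constant $L$ gives a box of sets of size $\Omega(n)$ which surrounds $x_0$. By Lemma~\ref{lem:core} it contains a box $A=(A_1,\dots,A_D)$, with $|A_l|=\Omega(n)$, which surrounds every $x$ for which $|H(x_0)\setminus H(x)|/n^D$ is below a positive constant.

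Give the points of $A_l$ the \emph{label} $l$. Any other point $v$ pushes a point out of each transversal of $A$. So we can give $v$ a label $l$ such that $F+v\in H(x_0)$ for $\Omega(n^d)$ transversals $F$ of $(A_j)_{j\neq l}$. For every $v\in X$ with label $l$, the simplices $F+v\in H(x_0)$ of this form are the \emph{stars} of $v$.

An \emph{exchange} between the labels $l\neq l'$ is a pair of simplices $F+v,F+w\in H(x_0)$, where $v$ and $w$ have the labels $l$ and $l'$. Put $M:=10C_0+D$ and $\gamma_0:=(4C_0M^{D^2+1})^{-1}$. Among the numbers $n^{-\gamma_0M^i}$, $0\leq i\leq D^2$, there is a number $\delta$ such that every pair of labels has either at least $\delta n^{D+1}$ or at most $\delta^Mn^{D+1}$ exchanges. In the first case we call the two labels \emph{adjacent}. Set
\[
\alpha_m:=\delta^{M-m}\qquad(0\leq m\leq d).
\]
Thus $\delta\leq n^{-\gamma_0}$, $\alpha_0\geq n^{-1/(4C_0)}$ and $\alpha_d=\delta^{10C_0+1}$.

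The connected components of the adjacency graph are the \emph{classes}, and $\KK$ is the set of classes. For $Y\subseteq X$ let $\chi(Y)\in\mathbb Z^\KK$ count the points of $Y$ by the class of their label. Let $\omega\in\mathbb Z^\KK$ count the labels in each class. A simplex $\tau$ is \emph{balanced} if $\chi(\tau)=\omega$.

\begin{lemma}\label{lem:bal}
All but $O(\alpha_0n^D)$ members of $H(x_0)$ are balanced, and $r\omega-\chi(X)=O(\alpha_0n)$.
\end{lemma}
\begin{proof}
Let $\tau\in H(x_0)$ be unbalanced, and let $T$ be a transversal of $A$ disjoint from $\tau$. Assume that both miss $B(x_0)$. The convex representations of $x_0$ on $\tau\cup T$ form a polytope. Its vertices are members of $H(x_0)$, and adjacent vertices differ in one point. The graph of this polytope is connected, so $\tau\cup T$ contains an exchange between different classes. There are $O(\alpha_0n^{2D})$ such pairs $(\tau,T)$, which proves the first claim.

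It follows that $\sum_vp_v\chi(v)=\omega+O(\alpha_0)$. The second claim holds because $\sum_v|rp_v-1|=O(1)$.
\end{proof}

Let $\NN:=\NN_{\delta^{10}}(x_0)$. A simplex is \emph{safe} if it contains $\NN$ in its interior. All transversals of $A$ are safe. By Lemma~\ref{lem:safe}, so are all but $O(\delta^{10}n^D)$ members of $H(x_0)$. A point is \emph{ordinary} if at least half of its stars are safe, and \emph{special} otherwise. There are $O(\delta^{10}n)$ special points, and none of them lies in a set $A_l$.

\subsection{Completing a partition}
The next proposition combines the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} with counting by entropy, in the spirit of Cuckler and Kahn \cite{CK}.

\begin{proposition}\label{prop:complete}
Let $x\in\NN$, and let $Y$ be a set of ordinary points with $|X\setminus Y|=O(\delta^{10}n)$ and $\chi(Y)\in\mathbb Z\omega$. Then the number of partitions of $Y$ into members of $H(x)$ is at least
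\[
\exp\big(r\Ent(\nu)-r\log r-dr-O(\delta^2n\log n)\big).
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:part} with $L=\delta^{-10d}$, and split the blocks by label into \emph{pieces}. Note that $L^D\leq n^{1/4}$.

\emph{Step 1: an absorbing set.}
Draw $q:=\lceil\delta^2n\rceil$ independent pairs of simplices from $\nu\times\nu$. Discard a pair if one of its members is unsafe, is unbalanced, is not contained in $Y$, or meets another drawn simplex. Let $W$ be the union of the retained simplices. With positive probability the following statements hold.
\begin{enumerate}
\item[(a)] Only $O(\delta^4n)$ pairs are discarded, and $\sum_S\big||S\cap W|-2q\,p(S)\big|=O(\delta^4n)$, where $S$ runs over the pieces.
\item[(b)] For every ordinary $v$, with label $l$, there are $\Omega(\delta^2n)$ retained transversals of $A$ which remain safe when their point in $A_l$ is replaced by $v$.
\item[(c)] For all adjacent labels $l,l'$ there are $\Omega(\delta^3n)$ retained pairs $(F+v,\tau)$ such that $v$ has label $l$, $\tau$ is a star of a point $w$ with label $l'$, and $F+w$ is safe.
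\end{enumerate}
For (a), use Markov's inequality; the sampling error in the sum has expectation $O(\sqrt{Ln})$. By regularity, a single draw has the property in (b) with probability $\Omega(1)$, and the property in (c) with probability $\Omega(\delta)$. So (b) and (c) follow from Chernoff's inequality and (a).

Let $U\subseteq Y\setminus W$ have $|U|=O(\delta^4n)$ and $\chi(U)\in\mathbb Z\omega$. We claim that $W\cup U$ splits into safe simplices. By (b), an uncovered point with label $l$ can be traded for an uncovered point of $A_l$. By (c), an uncovered point of $A_{l'}$ can be traded for one with label $l$: it replaces $w$ in $\tau$, and $w$ replaces $v$ in $F+v$. Since classes are connected, $O(|U|)$ trades leave equally many uncovered points in each $A_l$, and no others. We use a fresh pair for each trade, which is possible as $\delta^4=o(\delta^3)$. The remaining points split into transversals of $A$.

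\emph{Step 2: counting.}
Call a box $\pi$ of pieces, taken up to order, \emph{good} if it surrounds $x$, its transversals are balanced, and their total weight $\nu(\pi)$ is positive. Let $|\pi|$ be its number of transversals. The good boxes have total weight $1-O(\delta^{10})$.

Start with $m_\pi=\lfloor(r-2q)\nu(\pi)\rfloor$ for good $\pi$. Decrease these numbers until $n_S:=\sum_{\pi\ni S}m_\pi\leq|S\cap(Y\setminus W)|$ for every piece $S$. By (a) and regularity this can be done with $\sum_\pi m_\pi=r-2q-O(\delta^4n)$.

There are at least $\prod_Sn_S!/\prod_\pi m_\pi!$ families of disjoint simplices in $Y\setminus W$ with $m_\pi$ transversals of each good box $\pi$. Each family leaves a set $U$ as in Step~1, and so extends to a partition of $Y$. One partition arises from at most $\exp(O(\delta^2n\log n))$ families.

We have $\sum_Sn_S\log(|S|/n_S)\leq\sum_S(|S|-n_S)=O(\delta^2n)$. Hence Stirling's formula gives
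\begin{align*}
\log\frac{\prod_Sn_S!}{\prod_\pi m_\pi!}
&\geq\sum_\pi m_\pi\log\frac{|\pi|}{r\nu(\pi)}-dr-O(\delta^2n)\\
&\geq r\sum_\pi\nu(\pi)\log\frac{|\pi|}{\nu(\pi)}-r\log r-dr-O(\delta^2n\log n).
\end{align*}
By concavity of the logarithm, the last sum is at least $\Ent(\nu)-O(\delta^{10}\log n)$.
\end{proof}

It remains to find a few parts, with a common point in $\NN$, whose complement is such a set $Y$. We first show that the class counts can be pushed in every direction by moving the point.

\subsection{Moving the point}
Let $I$ be a non-empty proper subset of $\KK$, with $|I|$ classes. For a vector $y\in\R^\KK$ let $y(I)$ be the sum of its coordinates in $I$. We also write $l\in I$ when the class of the label $l$ lies in $I$. A simplex $\tau$ is \emph{$I$-positive} if $\chi(\tau)(I)>\omega(I)$, and \emph{$I$-negative} if $\chi(\tau)(I)<\omega(I)$. Let $\pos_I(x)$ and $\nega_I(x)$ be the numbers of such simplices in $H(x)$, divided by $n^D$.

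By B\'ar\'any's first selection lemma \cite{Ba}, there is a point $c_l$ contained in $\Omega(n^D)$ simplices with all vertices in $A_l$. Call these simplices the \emph{witnesses} of $c_l$. By Lemma~\ref{lem:hull} we have a convex combination $x_0=\sum_l\mu_lc_l$ with all $\mu_l>0$. Put $c_I:=\sum_{l\in I}\mu_lc_l/\sum_{l\in I}\mu_l$.

A point is \emph{$I$-adapted} if it is a convex combination $\sum_l\kappa_l\mu_lc_l$ in which $\kappa_l=\max_j\kappa_j$ for all $l\in I$. If $x$ is $I$-adapted, then so is every point of the segment $[x,c_I]$, and $x_0\in\conv(\{x\}\cup\{c_l:l\notin I\})$.

\begin{lemma}\label{lem:move}
We have $\pos_I(c_I)=\Omega(1)$. If $x$ is $I$-adapted and $x'\in[x,c_I]$, then
\[
\nega_I(x)=O(\alpha_0),\qquad \pos_I(x)+n^{-D}|H(x)\triangle H(x')|=O(\pos_I(x')+\alpha_0).
\]
\end{lemma}
\begin{proof}
Suppose that a simplex $\tau$ has a subset $F$ whose convex hull meets $[x,x']$. We consider two situations.
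\begin{enumerate}
\item[(i)] Fewer than $\omega(I)$ points of $F$ have labels in $I$. Add a witness of $c_l$ for each $l\notin I$. The convex hull then contains $x_0$. By Carath\'eodory's theorem, the enlarged set meets $B(x_0)$ or contains an $I$-negative member of $H(x_0)$.
\item[(ii)] Fewer than $D-\omega(I)$ points of $F$ have labels outside $I$. Add a witness of $c_l$ for each $l\in I$. The convex hull then contains $x'$. So the enlarged set meets $B(x')$ or contains an $I$-positive member of $H(x')$.
\end{enumerate}
A bounded number of random points contain a member of a given family $\mathcal F$ of simplices with probability $O(|\mathcal F|/n^D)$, and random simplices are witnesses with probability $\Omega(1)$. By Lemma~\ref{lem:bal}, situation (i) therefore occurs for $O(\alpha_0n^D)$ simplices $\tau$. Situation (ii) occurs for $O(\pos_I(x')n^D+n^d)$ simplices.

An $I$-negative member of $H(x)$ is in situation (i), and an $I$-positive member is in situation (ii). A member of $H(x)\triangle H(x')$ has a facet meeting $[x,x']$, and a set of $D-1$ points satisfies the counting condition in (i) or in (ii). Finally, $c_I$ lies in the convex hull of any choice of witnesses for the labels $l\in I$. The same count gives $\pos_I(c_I)=\Omega(1)$.
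\end{proof}

Let $\R^\KK_0$ be the space of vectors with coordinate sum zero. For $y\in\R^\KK_0$ put
\[
s_I(y):=\max\Big\{0,\ \min_{i\in I}y_i-\max_{i\notin I}y_i\Big\}.
\]
The sets $I$ with $s_I(y)>0$ form a chain. The set $\mathcal B:=\{y:s_I(y)\leq1\text{ for all }I\}$ is a star-shaped ball of dimension $|\KK|-1$. At each point of its boundary some $s_I$ equals $1$.

\begin{lemma}\label{lem:path}
There is a continuous map $y\mapsto x(y)$ on $\mathcal B$ with $|H(x_0)\triangle H(x(y))|=O(\alpha_dn^D)$, so that $x(y)\in\NN$, and with the following property. If $s_I(y)\geq\frac12$ and $m=|I|$, then
\[
\pos_I(x(y))=\Omega(\alpha_m)\qquad\text{and}\qquad\nega_I(x(y))=O(\alpha_{m-1}).
\]
\end{lemma}
\begin{proof}
Locally $\pos_I$ varies by $O(1/n)$, so a partition of unity gives a continuous function $\widetilde\pos_I=\pos_I+O(1/n)$. Write $x^\rho:=(1-\rho)x+\rho c_I$. Let $\rho_I(x)$ be the least $\rho\in[0,1]$ with
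\[
\rho/n+\max_{0\leq\rho'\leq\rho}\widetilde\pos_I(x^{\rho'})\ \geq\ \alpha_{|I|}.
\]
The left side is continuous, is strictly increasing in $\rho$, and exceeds $\alpha_{|I|}$ at $\rho=1$. So $\rho_I$ is continuous.

Start at $x=x_0$ and let $m$ run from $|\KK|-1$ down to $1$. If there is a set $I$ with $|I|=m$ and $s_I(y)>0$, replace $x$ by $x^\rho$ with $\rho=\min\{1,2s_I(y)\}\rho_I(x)$. The final point $x(y)$ is continuous in $y$.

The earlier moves used supersets of $I$, so the current point is $I$-adapted. If $\rho>0$, then $\pos_I=O(\alpha_m)$ at the end of the move. By Lemma~\ref{lem:move} the move changes $O(\alpha_mn^D)$ members of $H$.

If $s_I(y)\geq\frac12$, then $\pos_I\geq\alpha_m-O(1/n)$ at some point of the move. By Lemma~\ref{lem:move}, at its end $\pos_I=\Omega(\alpha_m)$ and $\nega_I=O(\alpha_0)$. The later moves change these two quantities by $O(\alpha_{m-1})=O(\delta\alpha_m)$.
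\end{proof}

\subsection{The exceptional parts}
The next proof is a degree argument of Knaster--Kuratowski--Mazurkiewicz type. It turns rough information on the boundary of $\mathcal B$ into an exact equation.

\begin{proposition}\label{prop:seed}
There are $k=O(\delta^{10}n)$ disjoint subsets of $X$, whose convex hulls share a point of $\NN$, such that the set $Y$ of remaining points is free of special points and satisfies $\chi(Y)=(r-k)\omega$.
\end{proposition}
\begin{proof}
We proceed in five steps.

\emph{Step 1: homes for the special points.}
Assign pairwise disjoint transversals $T_z$ of $A$ to the special points $z$, uniformly at random. The \emph{home simplices} of $z$ are the simplices $T_z-v+z$ with $v\in T_z$. They belong to the family $\GG$ of simplices made of one special point and $d$ points from distinct sets $A_l$.

For a fixed family $\mathcal F$ of simplices, the bounded differences inequality for random permutations shows that the following hold with probability $1-\exp(-\Omega(n^{1/3}))$.
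\begin{enumerate}
\item[(H1)] The number of points $z$ with a home simplex in $\mathcal F$ is $\Theta(|\mathcal F\cap\GG|/n^d)+O(n^{2/3})$.
\item[(H2)] At least $|\mathcal F|/2-n^{d+2/3}$ members of $\mathcal F$ miss $\bigcup_zT_z$.
\end{enumerate}
Each family used below is determined by at most two positions and by some subsets of $\KK$. There are $n^{O(1)}$ such families, and we fix an assignment which works for all of them.

For $x\in\NN$ let $R(x)$ be the intersection of all home simplices in $H^\circ(x)$. If $x'\notin\NN^\GG_{\alpha_0}(x)$, then $(\GG\cap H^\circ(x))\setminus H(x')$ has $\Omega(n^{D-1/4})$ members, and by (H1) one of them is a home simplex. Thus $R(x)\subseteq\NN^\GG_{\alpha_0}(x)$.

Call $z$ \emph{free at $x$} if one of its home simplices contains $R(x)$ in its interior. Every $z$ has a home simplex in $H(x)$. So by Lemma~\ref{lem:safe} and (H1), all but $O(\alpha_0n)$ special points are free at $x$.

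\emph{Step 2: lists of simplices.}
Take a fine periodic triangulation of $\R^\KK_0$ of bounded degree, and consider its vertices $u$ whose open stars meet $\mathcal B$. Let $h_u$ be the barycentric coordinate of $u$. If the mesh is small enough, there are points $y_u\in\mathcal B$ and $x_u:=x(y_u)$ such that
\[
H^\circ(x_u)\subseteq H^\circ(x(y))\quad\text{and}\quad|s_I(y)-s_I(y_u)|\leq\tfrac12\ \text{ for all }I
\]
whenever $y\in\mathcal B$ and $h_u(y)>0$. To each $u$ we attach the following lists of members of $H^\circ(x_u)$.
\begin{itemize}
\item[--] A \emph{barrier list} of length $k_0:=D\lceil\sqrt n\rceil$. The intersection of its first $\lceil\sqrt n\rceil$ entries is contained in $\NN$.
\item[--] For each $I$ with $s_I(y_u)\geq\frac12$, an \emph{$I$-list} of length $k_m:=\lceil\sqrt\delta\,\alpha_mn\rceil$, where $m=|I|$. Its entries are $I$-positive. They are not $I'$-negative for any $I'\subsetneq I$ with $s_{I'}(y_u)\geq\frac12$.
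\end{itemize}
Each list also receives one transversal of $A$, its \emph{blank}. We require that entries and blanks miss $\bigcup_zT_z$ and all special points which are not free at $x_u$. We also require that the entries and blanks attached to equal or neighbouring vertices are pairwise disjoint.

These choices can be made greedily: first all blanks, then all barrier lists, then the other lists in order of increasing $m$. For an entry of an $I$-list, Lemma~\ref{lem:path} and (H2) provide $\Omega(\alpha_mn^D)$ candidates which miss $\bigcup_zT_z$. Only $O(\alpha_0n+k_m)=o(\alpha_mn)$ further points are forbidden, so a candidate remains.

For a barrier list only $O(\alpha_0n)$ further points are forbidden. So by Lemma~\ref{lem:path} and (H2), every $x'\notin\NN$ is missed by $\Omega(\delta^{10C_0}n^D)$ admissible simplices. By averaging, each new entry can be chosen to miss a fraction $\Omega(n^{-1/4})$ of the positions outside $\NN$ which are not yet excluded. After $\lceil\sqrt n\rceil$ entries none is left.

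\emph{Step 3: a polytopal complex.}
Introduce one \emph{slot} for each special point and one for each entry of each list. Let $\mathcal P$ be the polytope of tuples $(x,(\lambda_s)_s)$, indexed by the slots, in which every $\lambda_s\in\Delta$ has barycentre $x$. A face $Q$ of $\mathcal P$ is determined by the supports $\sigma_s$ of the vectors $\lambda_s$ in its relative interior.

We define a continuous map $\Psi\colon\mathcal B\to\mathcal P$ with first component $x(y)$. In the slot of $z$, take the representation of $x(y)$ on $T_z+z$ with the largest coefficient of $z$. It is supported on a home simplex. In the slot of the $i$-th entry of a list of length $k$ at $u$, put
\[
h:=\min\{1,\max\{0,\,kh_u(y)-i+1\}\}.
\]
Take $h$ times the barycentric coordinates of $x(y)$ in the entry, plus $1-h$ times those in the blank. In each list at most one slot has $0<h<1$, and there are $O(1)$ such slots altogether.

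Let $Q_y$ be the smallest face containing $\Psi(y)$, and let $\MM$ be the complex of all non-empty faces of the polytopes $Q_y$. Some $u$ has $h_u(y)\geq1/D$, and its barrier list forces $x\in\NN$ on all of $Q_y$. Consequently, on $Q_y$ the point $x$ is interior to all blanks and all $T_z$, and every special point lies in the support of its own slot. Furthermore, $x\in R(x_u)$ on $Q_y$ whenever $h_u(y)>0$.

Let $Q\in\MM$. A special point is \emph{borrowed} on $Q$ if it lies in the support of a list slot. A slot is \emph{idle} if it is a list slot whose support is its blank, or if it is the slot of a borrowed point. Borrowed points are free at the relevant $x_u$. So the support of an idle slot is a simplex which has $x$ in its interior throughout $Q$.

The other slots are \emph{active}. Their supports are pairwise disjoint and cover all special points. Their number $k(Q)$ is $O(\delta^{10}n)$. Idle slots impose only open conditions on $x$, so (G) gives
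\begin{equation}\label{eq:dim}
\dim Q=d+\sum_{s\text{ active}}(|\sigma_s|-D)=O(1).
\end{equation}

\emph{Step 4: the excess.}
Define
\[
\exc(Q):=r\omega-\chi(X)+\sum_{s\text{ active}}(\chi(\sigma_s)-\omega)\ \in\ \mathbb Z^\KK .
\]
If $Y$ is the complement of the active supports, then $\exc(Q)=(r-k(Q))\omega-\chi(Y)$. It therefore suffices to find $Q\in\MM$ with $\exc(Q)=0$. The excess has three properties.

(E1) \emph{The coordinates of $\exc(Q)$ add up to $\dim Q$.} This follows from \eqref{eq:dim} and $Dr-n=d$.

(E2) \emph{If $Q'\subseteq Q$, then $\exc(Q')\leq\exc(Q)$ in every coordinate.} Blanks are balanced, so we may sum over all slots and then subtract $\chi(\sigma_z)-\omega$ for each borrowed $z$. For such $z$ the support $\sigma_z=T_z-v+z$ is the same on all faces of $Q$. Hence removing $z$ from a list slot changes the excess by $-\chi(v)$. Removing any other point $w$ from a support changes it by $-\chi(w)$.

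(E3) \emph{If $s_I(y)=1$, then $\exc(Q_y)(I)\geq\sqrt n$.} Let $m=|I|$. Every $u$ with $h_u(y)>0$ has an $I$-list, and it has no other list for a set of $m$ classes. The $I$-lists contribute at least $k_m-O(1)$. The lists of larger sets contribute at least $-O(1)$. The lists of smaller sets and the barrier lists contribute $O(\alpha_{m-1}n)$ in absolute value. At most $d$ active slots of special points have fewer than $D$ points. By (H1) and Lemma~\ref{lem:path}, only $O(\alpha_{m-1}n)$ of the others are $I$-negative. Together with Lemma~\ref{lem:bal} this gives
\[
\exc(Q_y)(I)\ \geq\ \sqrt\delta\,\alpha_mn-O(\delta\alpha_mn)\ \geq\ \sqrt n .
\]

\emph{Step 5: the degree.}
If $|\KK|=1$, then every vertex of $\MM$ has excess zero by (E1). Let $|\KK|\geq2$, and suppose that no face has excess zero. By (E1), every $\exc(Q)$ then has a positive coordinate.

Define maps $E,\Lambda\colon\MM\to\R^\KK$, affine on the simplices of the barycentric subdivision. At the barycentre of $Q$, let $E$ equal $\exc(Q)$, and let $\Lambda$ be the unit vector of some positive coordinate of $\exc(Q)$. By (E1) and (E2), on the closed face $Q$ we have $E=\exc(Q)+O(1)$, and $\Lambda$ vanishes in every coordinate where $\exc(Q)\leq0$. Let $\bar E$ and $\bar\Lambda$ be the orthogonal projections of these maps to $\R^\KK_0$.

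Let $\MM'$ consist of the faces whose excess has a non-positive coordinate. It is a subcomplex by (E2), and $\bar\Lambda$ has no zero on it. By (E1) and integrality, $\MM'$ contains the $(|\KK|-1)$-skeleton of $\MM$.

Let $y\in\partial\mathcal B$, and choose $I$ with $s_I(y)=1$. By (E3), both $y$ and $\bar E(\Psi(y))$ have a positive sum over $I$. By (E1) and (E3), some coordinate of $\exc(Q_y)$ is at most $-\Omega(\sqrt n)$. So $Q_y\in\MM'$, and both $\bar E(\Psi(y))$ and $\bar\Lambda(\Psi(y))$ are negative in this coordinate. Two straight-line homotopies now connect $\bar\Lambda\circ\Psi|_{\partial\mathcal B}$ to the inclusion $\partial\mathcal B\to\R^\KK_0\setminus\{0\}$, which is not null-homotopic.

On the other hand, $\Psi|_{\partial\mathcal B}$ extends to the ball $\mathcal B$ in $\MM$. This ball has dimension $|\KK|-1$, so by cellular approximation the map also extends in $\MM'$. Hence $\bar\Lambda\circ\Psi|_{\partial\mathcal B}$ is null-homotopic, a contradiction.
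\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
Take the $k$ sets of Proposition~\ref{prop:seed} and their common point $x\in\NN$. Each partition of $Y$ counted in Proposition~\ref{prop:complete} has $r-k$ parts, and it completes these sets to a Tverberg partition of $X$. Since $\delta\leq n^{-\gamma_0}$, we may take $\gamma_1=\gamma_0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Combine Theorems~\ref{th:select} and~\ref{th:count} with $\log(r-1)!\leq r\log r-r+1$. We obtain a constant $C_2$ such that, for $0<\varepsilon\leq\frac12$, $r\geq\varepsilon^{-C_2}$ and generic $X$,
\begin{equation}\label{eq:final}
X\text{ is }\varepsilon\text{-clustered}\qquad\text{or}\qquad\Tv(X)\geq\exp(\varepsilon^{C_2}r)\,((r-1)!)^d .
\end{equation}
Generic maps are dense. Moreover, $\Tv(b)\leq\Tv(a)$ for all affine maps $b$ sufficiently close to $a$, because being a Tverberg partition is a closed condition on the map.

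\subsection{Proof of Theorem~\ref{th:main}}
By compactness of the sphere of directions, the hypothesis persists under small perturbations of $a$. So we may assume that the images of the vertices form a generic set $X$.

Suppose that $X$ is $\frac\varepsilon{2d}$-clustered. Since $\sum_if_i=0$, some $f_i(z)$ is non-negative. The half-space $\{f_i\geq0\}$ misses the $d$ disjoint cones $\Gamma_l$ with $l\neq i$. It therefore contains at most
\[
n-d\big(1-\tfrac\varepsilon{2d}\big)r<(1+\varepsilon)r
\]
points of $X$, contrary to the hypothesis. Now apply \eqref{eq:final} with $\frac\varepsilon{2d}$ in place of $\varepsilon$, and note that $\frac\varepsilon{2d}\geq\varepsilon^{O(1)}$. \qed

\subsection{Proof of Theorem~\ref{th:stab}}
First let $a$ be generic. By \eqref{eq:final} its point set $X$ is $\varepsilon$-clustered. Put $X_l:=X\cap\Gamma_l$, and choose $v_l\in X_l$.

The matrix $(f_i(v_l))_{i,l}$ has zero column sums and negative off-diagonal entries. By the Perron--Frobenius theorem it has rank $d$ and a positive null vector. So $\conv\{v_1,\dots,v_D\}$ contains a common zero of the functions $f_i$. By the rank statement, $(f_1,\dots,f_D)$ is then an affine bijection from $\R^d$ onto the hyperplane of vectors with sum zero. Thus the common zero is unique, and it lies in all transversal simplices.

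For arbitrary $a$, take generic maps converging to $a$. Along a subsequence the sets of vertices $X_l$ are constant and the common points converge. The limit point has the required property. \qed

\subsection{Proof of Corollary~\ref{cor:poly}}
Let $C$ be a constant which works in both theorems. Apply them with $\gamma:=1/C$ and $\varepsilon:=r^{-\gamma}$, so that $\exp(\varepsilon^Cr)=e>1$. By Sierksma's example, every minimiser satisfies $\Tv(a)\leq((r-1)!)^d$. \qed

\end{document}
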